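\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vt}{\vartheta}

\title{A supersymmetric consistent truncation\\ without singlet intrinsic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a generalised $G_S$-structure with constant singlet intrinsic torsion on a manifold, eleven-dimensional supergravity admits a consistent truncation on it. The converse underlies the current classification of consistent truncations, and we show that it is false. We first prove that non-singlet torsion does not affect consistency or supersymmetry if it lies in representations absent from the fields. We then construct a closed seven-manifold with torsion of this kind. It carries a truncation to four-dimensional $\mathcal N=2$ supergravity which is not induced, even locally or as a subsector, by any generalised $G_S$-structure with constant singlet intrinsic torsion. Finally, a family of cosmological solutions illustrates the obstruction.
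\end{abstract}

\textbf{83E50}; 83E15, 53C10, 53D18.

\section{Introduction}

Kaluza--Klein reduction turns a field theory on a product $U\times M$ into a theory on $U$ with infinitely many fields. A truncation to finitely many of them is consistent when every solution of the truncated equations solves the original ones, and this rarely happens \cite{DNPW}. The classical way to achieve it is to keep the fields invariant under a transitive group \cite{SS}. The group of symmetries can be replaced by a structure group, as in the reductions on Sasaki--Einstein manifolds \cite{GKVW}. Yet some truncations, most notably the one on $S^7$ \cite{dWN}, are explained by neither argument.

Exceptional generalised geometry has brought these constructions together. Maximally supersymmetric truncations were described through generalised parallelisations in \cite{LSW,HS}, and half-maximal ones were treated in \cite{Malek}. Later, Cassani, Josse, Petrini and Waldram \cite{CJPW} proved that every generalised $G_S$-structure with constant singlet intrinsic torsion defines a consistent truncation, whatever the amount of supersymmetry. See \cite{CJPW2,LinSW} for further applications.

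However, it has remained open whether this condition is also necessary. The question matters because necessity is the working hypothesis of the classification of supergravities with a higher-dimensional origin, carried out in \cite{JMPW} for five dimensions and in \cite{JPP} for four. Indeed, the abstract of \cite{JPP} states that any truncation is associated to a structure of this kind. We know of no proof or counterexample. Two lines of work come close. In \cite{RST}, subsectors defined by a group that does not preserve the embedding tensor are shown to be consistent, but there the non-invariant components are non-intrinsic, so the theorem of \cite{CJPW} still applies. In \cite{KMT,Triendl}, consistency on manifolds with $SU(2)$-structure is derived from a finite family of forms closed under the exterior derivative.

This article answers the question in the negative, with a closed internal manifold and eight supercharges (Theorem \ref{main}). The starting point is that the torsion lives in a larger representation than the fields do. Some of its components therefore cannot enter linearly in any equation of the theory, and an invariant spinor shows that they do not enter the Ricci tensor either. This gives a new sufficient condition for consistency, fermions included (Theorem \ref{criterion}). The Kodaira--Spencer tensor of a family of abelian surfaces is a component of this kind. On the other hand, we prove that it would have constant norm if the truncation came from a generalised structure with constant singlet intrinsic torsion. A family pulled back by a branched cover then gives the counterexample.

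The argument is divided in the following way:
\begin{itemize}
\item Section \ref{SEC:prelim} collects what is needed about $K$-structures, supergravity and generalised geometry, and states the problem precisely.
\item Section \ref{SEC:hidden} defines hidden torsion and proves that it drops out of the field equations and of the supersymmetry transformations.
\item Section \ref{SEC:manifold} builds a closed seven-manifold with non-constant hidden torsion.
\item Section \ref{SEC:torsion} recovers this torsion from any generalised connection that preserves the metric sector of the truncation.
\item Section \ref{SEC:main} deduces the main theorem and discusses its scope, and Section \ref{SEC:example} exhibits solutions of the truncated theory that detect the obstruction.
\end{itemize}
All manifolds and maps are smooth. If a group $K$ acts linearly on $W$, the subspace of invariant vectors, or singlets, is denoted $W^K$. The external spacetime $U$ is an open subset of $\R^4$ with coordinates $x$, which is enough since consistency is local on $U$.

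\section{Preliminaries}\label{SEC:prelim}

\subsection*{Structure Groups}
Let $V=\R^7$ and $S=\R^8$ be the vector and spin representations of $\Spin(7)$, and let $K\subset\Spin(7)$ be a closed subgroup. A \emph{$K$-structure} on a seven-manifold $M$ is a principal $K$-bundle $Q\to M$ with an equivariant $V$-valued $1$-form $\theta$ whose kernel is the vertical bundle. Tensor and spinor fields on $M$ are then equivariant functions on $Q$. The \emph{torsion} of a principal connection $a$ on $Q$ is the equivariant function $t:Q\to\bigwedge^2V^*\otimes V$ defined by
\begin{equation}\label{torsion}
d\theta+a\wedge\theta=t(\theta\wedge\theta).
\end{equation}

\subsection*{Eleven-dimensional Supergravity}
Let $\bV=\R^{1,3}\oplus V$ and $\bS=\R^{32}$ be the vector and Majorana representations of $\Spin(1,10)$. We identify $\bV$ with its dual. As a $\Spin(7)$-module, $\bS$ is the sum of four copies of $S$. The fields of supergravity \cite{CJS} are an orthonormal coframe $e$, a $3$-form $C$ with field strength $F=dC$, and a gravitino $\psi$ with components in $\bV\otimes\bS$. Coefficients lie in an auxiliary Grassmann algebra on which all groups act trivially. Let $\nabla$ be the Levi-Civita connection. We only use the following features of the theory, which hold to all orders in $\psi$.
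\begin{enumerate}[(S1)]
\item The field equations are $\Ric+\mathcal E_1=0$, $\mathcal E_2=0$ and $\mathcal E_3=0$, with values in $\bV\otimes\bV$, $\bigwedge^3\bV$ and $\bV\otimes\bS$ respectively. Here
$$\mathcal E_i=P_i(F,\psi)+B_i(F,\psi)(\nabla F,\nabla\psi),$$
where $P_i$ and $B_i$ are $\Spin(1,10)$-equivariant polynomial maps and $B_i(F,\psi)$ is linear.
\item Under a supersymmetry with spinor parameter $\epsilon$, the components of $\delta e$, $\delta C$ and $\delta\psi-\nabla\epsilon$ are equivariant polynomials in $F$, $\psi$ and $\epsilon$.
\end{enumerate}
An ansatz expressing $(e,C,\psi)$ on $U\times M$ in terms of finitely many fields on $U$ is a \emph{consistent truncation} if the field equations, evaluated on it, reduce to differential equations on $U$ with no dependence on the point of $M$.

\subsection*{Generalised Geometry}
We follow \cite{CSW,CSW2}. For vanishing form potentials, the \emph{generalised tangent bundle} of $M$ is
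\begin{equation}\label{E}
E=TM\oplus{\textstyle\bigwedge^2}T^*M\oplus{\textstyle\bigwedge^5}T^*M\oplus\left(T^*M\otimes{\textstyle\bigwedge^7}T^*M\right).
\end{equation}
Its structure group $E_{7(7)}\times\R^+$ contains $GL^+(7,\R)$, acting in the natural way on each summand. There is an equivariant bilinear map $\times:E^*\otimes E\to\mathrm{End}(E)$, the projection to the adjoint bundle, and a generalised Lie derivative $L_vw=\partial_vw-(\partial\times v)w$ on sections of $E$. For ordinary vector fields $Z,Y$ and $\alpha\in T^*M\subset E^*$ they satisfy
\begin{equation}\label{ordinary}
(\alpha\times Z)Y=\alpha(Y)Z,\qquad L_ZY=[Z,Y].
\end{equation}
A \emph{generalised connection} is an operator $D:\Gamma(E)\to\Gamma(E^*\otimes E)$ that obeys $D(fv)=df\otimes v+fDv$ and preserves the structure group. Its \emph{torsion} is the tensor
\begin{equation}\label{gentorsion}
T(v)w=D_vw-(D\times v)w-L_vw,
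\end{equation}
where $D\times v$ is the image of $Dv$ under $\times$. If the form potentials vanish and the warp factor is constant on $M$, the \emph{generalised metric} of a Riemannian metric $g$ is, up to a constant factor, the metric $\G_g$ that $g$ induces on the orthogonal sum \eqref{E}.

A \emph{generalised $G_S$-structure} is a reduction of the frame bundle of $E$ to a closed subgroup $G_S\subset SU(8)/\Z_2$, possibly finite or trivial. A tensor is a \emph{constant singlet} if it has the same components in all frames of the reduction. Constant singlets are parallel for every compatible connection, and they are closed under linear combinations with constant coefficients, tensor products and contractions. The structure has \emph{constant singlet intrinsic torsion} if some compatible connection has a constant singlet as its torsion. Since $G_S$ is compact, this is equivalent to the same condition on the class of the torsion modulo changes of compatible connection.

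\begin{theorem}\emph{\cite[Theorem 2]{CJPW}}\label{thCJPW}
If $M$ has a generalised $G_S$-structure with constant singlet intrinsic torsion, the expansion of all fields in constant singlets, with coefficients depending on $x$, is a consistent truncation of eleven-dimensional supergravity.
\end{theorem}

\begin{definition}\label{induced}
A truncation is \textbf{induced} by a generalised $G_S$-structure if the generalised metrics obtained by giving constant values to its scalar fields are all constant singlets.
\end{definition}

The truncation in Theorem \ref{thCJPW} is induced by the given structure, and so is each of its subsectors. Hence, any converse of Theorem \ref{thCJPW} implies that every consistent truncation is induced by a structure with constant singlet intrinsic torsion. This is the statement that we shall disprove.

\section{Truncations with Hidden Torsion}\label{SEC:hidden}

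Throughout this section $K\subset\Spin(7)$ is a closed subgroup with $S^K\neq0$.

\begin{definition}
An irreducible real $K$-module is \textbf{visible} if it occurs in
$${\textstyle\bigwedge^*}V\oplus(V\otimes V)\oplus S\oplus(V\otimes S),$$
and \textbf{hidden} otherwise. A $K$-structure is \textbf{admissible} if it has a connection with torsion $t=t_0+t_1$, where $t_0$ is a constant singlet and $t_1$ takes values in the sum of the hidden submodules of $\bigwedge^2V^*\otimes V$.
\end{definition}

Observe that no differential condition is imposed on $t_1$. All irreducible $K$-submodules of $\bigwedge^*\bV$, $\bV\otimes\bV$, $\bS$ and $\bV\otimes\bS$ are visible, since $K$ acts trivially on $\R^{1,3}$.

Let $(Q,\theta)$ be admissible. For any map $\Phi:U\to GL^+(\bV)$ whose values commute with $K$, the form
\begin{equation}\label{coframe}
e=\Phi(x)(dx\oplus\theta)
\end{equation}
on $U\times Q$ defines a Lorentzian metric and a spin structure on $U\times M$. A \emph{singlet field} of type $W$ is a field whose components with respect to $e$ form a function $U\to W^K$. The \emph{singlet ansatz} consists of a coframe \eqref{coframe} and singlet fields $C$ and $\psi$. Since $\Phi$ commutes with $K$, forms have singlet components with respect to $e$ if and only if they do with respect to $dx\oplus\theta$.

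We call a singlet field \emph{universal} if it is given by a formula in the four-dimensional fields and their derivatives that depends only on $K$ and $t_0$.

\begin{lemma}\label{firstorder}
Let $w$ be a singlet field of type $W$, and let $W'$ be a sum of visible modules. Suppose that $B(x):\bV\otimes W\to W'$ is linear and $K$-equivariant for each $x\in U$. Then $B\nabla w$ is a singlet field, given by a formula in $B$, $\Phi$, $d\Phi$, $w$, $dw$ and $t_0$ alone.
\end{lemma}
\begin{proof}
Since $\Phi$ commutes with $a$, equation \eqref{torsion} gives
$$de+a\wedge e=d\Phi\wedge(dx\oplus\theta)+\Phi\big(0\oplus t(\theta\wedge\theta)\big).$$
Substituting $dx\oplus\theta=\Phi^{-1}e$, the right hand side becomes $(c_0+c_1)(e\wedge e)$. Here $c_0$ is a function $U\to(\bigwedge^2\bV\otimes\bV)^K$ determined by $\Phi$, $d\Phi$ and $t_0$, while $c_1$ is the image of $t_1$ under a $K$-equivariant linear map determined by $\Phi(x)$. By the Koszul formula, the Levi-Civita connection form is $a+\mathrm{Kz}(c_0+c_1)(e)$ for a fixed equivariant linear map $\mathrm{Kz}:\bigwedge^2\bV\otimes\bV\to\bV\otimes\mathfrak{so}(\bV)$. As $a\cdot w=0$,
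$$\nabla w=dw+\mathrm{Kz}(c_0)\cdot w+\mathrm{Kz}(c_1)\cdot w.$$
The first two terms are singlet fields that do not involve $t_1$. For fixed $x$, the map $t_1\mapsto B(\mathrm{Kz}(c_1)\cdot w)$ is linear and $K$-equivariant, because $w(x)$ is invariant. It goes from a sum of hidden modules to a sum of visible ones, so it vanishes by Schur's lemma.
\end{proof}

The Ricci tensor involves $t_1$ quadratically, so Lemma \ref{firstorder} does not apply to it directly. We use instead the classical expression of the Ricci tensor through derivatives of a spinor (see \cite{Friedrich}).

\begin{proposition}\label{ricci}
The Ricci tensor of the coframe \eqref{coframe} is a universal singlet field.
\end{proposition}
\begin{proof}
Let $\epsilon\in\bS^K$ be constant. Lemma \ref{firstorder}, with $B$ the identity of $\bV\otimes\bS$, shows that $\nabla\epsilon$ is a universal singlet field. For every vector $Y$ we have
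$$\sum_A\gamma^A\left(\nabla^2_{Y,e_A}-\nabla^2_{e_A,Y}\right)\epsilon=\pm\tfrac12\Ric(Y)\cdot\epsilon,$$
with a sign fixed by conventions. The left hand side is $B\nabla(\nabla\epsilon)$ for a constant equivariant map $B$ with values in $\bV\otimes\bS$. A second application of Lemma \ref{firstorder} shows that $Y\mapsto\Ric(Y)\cdot\epsilon$ is a universal singlet field.

It suffices now to show that the $K$-equivariant map
$$\mathrm{End}(\bV)\to\mathrm{Hom}(\bS^K,\bV\otimes\bS),\qquad R\mapsto\big(\epsilon\mapsto R(\cdot)\cdot\epsilon\big)$$
is injective, that is, that $N=\{v\in\bV:v\cdot\bS^K=0\}$ is zero. As $\bS^K\neq0$, every vector of $N$ is null. Moreover, $N$ is invariant under $\Spin(1,3)$, which commutes with $K$. If $v\in N$ had a non-zero component $v'\in\R^{1,3}$, then $N$ would contain $\mathfrak{so}(1,3)v'$. This is the orthogonal space of $v'$ in $\R^{1,3}$, which contains spacelike vectors. Hence $N$ lies in the Euclidean space $V$, and $N=0$.
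\end{proof}

\begin{theorem}\label{criterion}
For every admissible $K$-structure, the singlet ansatz is a consistent truncation of eleven-dimensional supergravity. It is preserved by the supersymmetries whose parameter is a singlet field, so it has $4\dim S^K$ supercharges. The four-dimensional field equations and supersymmetry transformations depend only on $K$ and $t_0$.
\end{theorem}
\begin{proof}
The form $F$ is the skew-symmetric part of $\nabla C$ and takes values in $\bigwedge^4\bV$. By Lemma \ref{firstorder} it is a universal singlet field. Therefore the terms $P_i(F,\psi)$ in (S1) are universal singlet fields, and the linear maps $B_i(F,\psi)$ are $K$-equivariant and depend only on $x$. Their targets are sums of visible modules, so Lemma \ref{firstorder} applied to $w=(F,\psi)$ shows that each $\mathcal E_i$ is a universal singlet field. Together with Proposition \ref{ricci}, this proves the statements about the field equations.

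If $\epsilon$ is a singlet field, so is $\nabla\epsilon$, with a universal formula, by Lemma \ref{firstorder}. Then (S2) shows that $\delta e$, $\delta C$ and $\delta\psi$ are universal singlet fields. In particular, $\delta e=\Psi(x)e$ with $\Psi(x)$ commuting with $K$, which is the variation $\delta\Phi=\Psi\Phi$ within \eqref{coframe}. Finally, $\dim\bS^K=4\dim S^K$.
\end{proof}

\begin{remark}
For $t_1=0$ this is the conventional criterion \cite[Theorem 1]{CJPW}, which rests on the fact that singlets cannot source non-singlets. What is new is that the non-singlet $t_1$ may be present, and that the truncated theory does not depend on it.
\end{remark}

\section{The Internal Manifold}\label{SEC:manifold}

From now on $V=\C^3\oplus\R$ and
$$K=\left\{\mathrm{diag}(e^{i\nu_0},e^{i\nu_1},e^{i\nu_2}):\nu_0+\nu_1+\nu_2=0\right\}\subset SU(3)\subset\Spin(7).$$
We construct an admissible $K$-structure with $t_1\neq0$. The ingredients are classical: the families of abelian varieties of Kuga \cite{Kuga}, the semi-flat metrics of \cite{GSVY}, and a twisted K\"ahler--Einstein metric on the base as in \cite{ST}.

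\subsection{A Family of Abelian Surfaces}

The rational quaternion algebra with generators $\mathbf i^2=2$, $\mathbf j^2=3$ is a division algebra that splits over $\R$. Thus its order $\mathcal O=\Z\langle1,\mathbf i,\mathbf j,\mathbf{ij}\rangle$ is a lattice in the space $M_2(\R)$ of real matrices, and the elements of determinant one in $\mathcal O$ form a cocompact discrete subgroup of $SL(2,\R)$ \cite[Chapter 5]{Katok}. By Selberg's lemma, this group has a torsion-free subgroup $\Gamma$ of finite index. The quotient $\Sigma_0=\Gamma\backslash\mathbb H$ of the upper half-plane is a closed hyperbolic surface, whose area form we denote $\omega_{\mathbb H}$.

Let $f:\Sigma\to\Sigma_0$ be a connected holomorphic double cover branched over two points. It lifts to a holomorphic map $\tau:\tilde\Sigma\to\mathbb H$ on the universal cover, equivariant under $f_*:\pi_1(\Sigma)\to\Gamma$. Since $\Gamma$ preserves $\mathcal O$ under left multiplication, we may define the closed six-manifold
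$$X=\pi_1(\Sigma)\backslash\big(\tilde\Sigma\times M_2(\R)/\mathcal O\big),$$
which is a bundle of four-tori over $\Sigma$.

\begin{lemma}\label{metric}
There is a conformal metric $h$ on $\Sigma$ whose Gauss curvature $k_h$ and area form $\omega_0$ satisfy
\begin{equation}\label{twisted}
k_h\,\omega_0-f^*\omega_{\mathbb H}=-\omega_0.
\end{equation}
The function $f^*\omega_{\mathbb H}/\omega_0$ is not constant on any non-empty open subset of $\Sigma$.
\end{lemma}
\begin{proof}
Let $h_*$ be the hyperbolic metric of $\Sigma$, with area form $\omega_*$ and Laplacian $\Delta=\mathrm{div}\,\mathrm{grad}$. Write $f^*\omega_{\mathbb H}=\sigma\omega_*$, so that $\sigma\geq0$. For $h=e^{2\varphi}h_*$ we have $k_h\omega_0=(-1-\Delta\varphi)\omega_*$, and \eqref{twisted} becomes
$$\Delta\varphi=e^{2\varphi}-1-\sigma.$$
The constants $0$ and $\frac12\log(1+\max\sigma)$ are ordered lower and upper solutions. On a closed manifold, such a pair yields a smooth solution lying between them \cite{KW}. The equation is elliptic with real-analytic coefficients, so $\varphi$ is real-analytic. The analytic function $f^*\omega_{\mathbb H}/\omega_0=\sigma e^{-2\varphi}$ vanishes exactly at the two ramification points. As $\Sigma$ is connected, it cannot be constant on an open set.
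\end{proof}

Let $(p_j,q_j)$, $j=1,2$, be the columns of a matrix in $M_2(\R)$, and put $y=\mathrm{Im}\,\tau$. Take a local $(1,0)$-form $\theta^0$ on $\Sigma$ with $h=|\theta^0|^2$, and define
$$\theta^j=\frac{dp_j-\tau\,dq_j}{\sqrt y},\qquad j=1,2.$$
These forms are invariant under translations by $\mathcal O$. An element $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ divides $dp_j-\tau dq_j$ by $c\tau+d$ and $y$ by $|c\tau+d|^2$. Hence $(\theta^0,\theta^1,\theta^2)$ is a complex coframe on $X$, with each entry well defined up to a phase.

The structure equations of $h$ are $d\theta^0=i\alpha_0\wedge\theta^0$ and $d\alpha_0=k_h\omega_0$ for a real $1$-form $\alpha_0$. For $j=1,2$ we have $dq_j=-(\theta^j-\bar\theta^j)/(2i\sqrt y)$, and so
$$d\theta^j=\frac{d\tau}{2iy}\wedge(\theta^j-\bar\theta^j)-\frac{dy}{2y}\wedge\theta^j=i\alpha_j\wedge\theta^j+\kappa\,\theta^0\wedge\bar\theta^j,$$
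where
$$\alpha_j=-\frac{d\,\mathrm{Re}\,\tau}{2y},\qquad \kappa\,\theta^0=\frac{i\,d\tau}{2y}.$$
The function $\kappa$, which exists because $\tau$ is holomorphic, represents the Kodaira--Spencer tensor of the family. It follows that
\begin{equation}\label{curvatures}
d\alpha_1=d\alpha_2=-\tfrac12f^*\omega_{\mathbb H},\qquad 4|\kappa|^2=f^*\omega_{\mathbb H}/\omega_0.
\end{equation}

\subsection{The $K$-structure}

Let $Q\to X$ be the principal bundle with fibre $U(1)^3$ formed by the coframes $\vt^j=e^{i\nu_j}\theta^j$, $j=0,1,2$. We regard the $\vt^j$ as tautological forms on $Q$ and replace each $\alpha_j$ by $\alpha_j+d\nu_j$. Then
\begin{equation}\label{structure}
d\vt^0=i\alpha_0\wedge\vt^0,\qquad d\vt^j=i\alpha_j\wedge\vt^j+\kappa_j\,\vt^0\wedge\bar\vt^j\quad(j=1,2),
\end{equation}
with $\kappa_j=\kappa e^{i(2\nu_j-\nu_0)}$. These equations determine the real forms $\alpha_j$ and the functions $\kappa_j$ uniquely, so they are globally defined on $Q$. The $\alpha_j$ are the components of a principal connection.

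The internal manifold is
$$M=Q/K,$$
a circle bundle over $X$ and hence a closed seven-manifold. The form $\eta=\alpha_0+\alpha_1+\alpha_2$ descends to a connection form on $M\to X$. From \eqref{twisted} and \eqref{curvatures},
\begin{equation}\label{deta}
d\eta=k_h\omega_0-f^*\omega_{\mathbb H}=-\omega_0=-\tfrac i2\vt^0\wedge\bar\vt^0.
\end{equation}
Letting $k\in K$ rotate coframes by $k^{-1}$, the form $\theta=(\vt^0,\vt^1,\vt^2,\eta)$ makes $Q\to M$ a $K$-structure.

\begin{proposition}\label{admissible}
This $K$-structure is admissible, and $\dim S^K=2$.
\end{proposition}
\begin{proof}
The form $a=-i\,\mathrm{diag}(\alpha_0-\eta,\alpha_1,\alpha_2)$ is traceless, and it is a connection on $Q\to M$. By \eqref{structure} and \eqref{deta}, its torsion is $t_0+t_1$, where
\begin{align*}
t_0(\theta\wedge\theta)&=\left(i\eta\wedge\vt^0,\;0,\;0,\;-\tfrac i2\vt^0\wedge\bar\vt^0\right),\\
t_1(\theta\wedge\theta)&=\left(0,\;\kappa_1\vt^0\wedge\bar\vt^1,\;\kappa_2\vt^0\wedge\bar\vt^2,\;0\right).
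\end{align*}
The first term is a constant singlet.

Let $\chi_j$ be the weight $\nu\mapsto\nu_j$ of $K$. We measure weights with the inner product for which $|\chi_j|=1$ and $\langle\chi_j,\chi_l\rangle=-\frac12$ if $j\neq l$. The term $t_1$ takes values in two real planes, with weights $\pm(2\chi_j-\chi_0)$ for $j=1,2$. These have squared length $4+1+2=7$.

Under $SU(3)$ we have $V_\C=\mathbf 1\oplus\mathbf 3\oplus\bar{\mathbf 3}$ and $S_\C=\mathbf 1\oplus\mathbf 1\oplus\mathbf 3\oplus\bar{\mathbf 3}$. Thus $\dim S^K=2$, and the weights of $V$ and $S$ are $0$ and $\pm\chi_j$. The weights of $V\otimes V$ and $V\otimes S$ then have length at most $2$. A weight of $\bigwedge^*V$ has the form $\sum n_j\chi_j$ with $n_j\in\{-1,0,1\}$, and its squared length is
$$\tfrac12\sum_{j<l}(n_j-n_l)^2\leq4.$$
Every visible weight therefore has squared length at most $4$, and $t_1$ is hidden.
\end{proof}

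\begin{remark}\label{model}
Repeat the construction with $\tau\equiv i$, trivial monodromy and $h=h_*$. Equations \eqref{structure} and \eqref{deta} still hold, now with $\kappa=0$. The result is a locally homogeneous manifold $M_0$, the product of a circle bundle over a hyperbolic surface and a flat four-torus. It has the same $t_0$ as $M$, and $t_1=0$.
\end{remark}

\section{The Generalised Torsion}\label{SEC:torsion}

The $K$-structure splits the tangent bundle as $TM=H_0\oplus H_1\oplus H_2\oplus H_3$. Here $H_j$, for $j\leq2$, is the plane on which only $\vt^j$ is non-zero, and $H_3$ is the line on which only $\eta$ is non-zero. The singlet ansatz contains the internal metrics
\begin{equation}\label{gu}
g_u=e^{2u_0}|\vt^0|^2+e^{2u_1}|\vt^1|^2+e^{2u_2}|\vt^2|^2+e^{2u_3}\eta^2,\qquad u\in\R^4.
\end{equation}
Fix $u\in\R^4$ and a vector $\dot u\in\R^4$ with rationally independent entries, and put
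$$g=g_u,\qquad\G=\G_{g},\qquad\dot\G=\left.\frac{d}{ds}\right|_{s=0}\G_{g_{u+s\dot u}}.$$
The next lemma needs no information about the group $G_S$ or its relation with $K$.

\begin{lemma}\label{extract}
Let $D$ be a generalised connection on an open subset of $M$ such that $D\G=0$ and $D\dot\G=0$, and let $T$ be its torsion. For $Z\in\Gamma(H_0)$ and $Y,Y'\in\Gamma(H_1)$,
\begin{equation}\label{second}
\G(T(Z)Y,Y')+\G(Y,T(Z)Y')=(\mathcal L_Zg)(Y,Y'),
\end{equation}
where $\mathcal L$ is the ordinary Lie derivative. Moreover, the orthogonal projections of $E$ onto $H_0$ and $H_1$ are polynomials with constant coefficients in $\G^{-1}\dot\G$.
\end{lemma}
\begin{proof}
The group $(\R^+)^4$ acts on $TM$ by scaling the four subbundles. This gives a $\G$-orthogonal decomposition $E=\bigoplus E_\lambda$ into weight spaces, with $\lambda\in\Z^4$. Let $\lambda_j$ be the weight of $H_j$. On the four summands of \eqref{E} the entries of $\lambda$ add up to $1$, $-2$, $-5$ and $-8$ respectively, so $E_{\lambda_j}=H_j$. The endomorphism $\G^{-1}\dot\G$ acts on $E_\lambda$ as the constant $2\lambda\cdot\dot u$, and these constants are distinct. Hence the projection onto each $E_\lambda$ is a polynomial in $\G^{-1}\dot\G$ with constant coefficients. In particular, $D$ preserves each $E_\lambda$.

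Consequently, $DZ$ is a section of $\bigoplus_\lambda E_\lambda^*\otimes H_0$. Since $\times$ is equivariant, the component in $E_\lambda^*\otimes H_0$ contributes to $(D\times Z)Y$ a term of weight $\lambda_1+\lambda_0-\lambda$. This term is orthogonal to $Y'$ unless $\lambda=\lambda_0$. In that case the component is a sum of terms $\alpha\otimes Z'$, where $Z'\in H_0$ and $\alpha\in H_0^*\subset T^*M$ annihilates $H_1$. By \eqref{ordinary}, $(\alpha\times Z')Y=\alpha(Y)Z'=0$. Therefore $\G((D\times Z)Y,Y')=0$, and \eqref{gentorsion} gives
$$\G(T(Z)Y,Y')=\G(D_ZY,Y')-g([Z,Y],Y').$$
Adding the same identity with $Y$ and $Y'$ exchanged and using $D\G=0$, the left hand side of \eqref{second} equals
$$Z\big(g(Y,Y')\big)-g([Z,Y],Y')-g(Y,[Z,Y'])=(\mathcal L_Zg)(Y,Y').\qedhere$$
\end{proof}

\begin{proposition}\label{obstruction}
On no non-empty open subset of $M$ is there a generalised $G_S$-structure with constant singlet intrinsic torsion for which $\G$ and $\dot\G$ are constant singlets.
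\end{proposition}
\begin{proof}
Suppose that there is one, and let $D$ be a compatible connection whose torsion $T$ is a constant singlet. Then $D\G=D\dot\G=0$ and Lemma \ref{extract} applies. The projections onto $H_0$ and $H_1$ are constant singlets. So the left hand side of \eqref{second}, composed with these projections, is a constant singlet, and its $\G$-norm is a constant function.

We compute the right hand side in a local section of $Q\to M$. Since $\vt^0$, $\vt^2$ and $\eta$ vanish on $H_1$, only the term $e^{2u_1}|\vt^1|^2$ of $g$ contributes. As $\vt^1(Z)=0$, equation \eqref{structure} gives
$$\mathcal L_Z\vt^1=\iota_Zd\vt^1=i\alpha_1(Z)\vt^1+\kappa_1\vt^0(Z)\bar\vt^1.$$
The first term is a rotation and does not change $|\vt^1|^2$. Hence
$$(\mathcal L_Zg)(Y,Y')=2e^{2u_1}\,\mathrm{Re}\left(\kappa_1\,\vt^0(Z)\,\bar\vt^1(Y)\,\bar\vt^1(Y')\right).$$
The norm of this tensor is a non-zero constant multiple of $|\kappa|$. Thus $|\kappa|$ is constant on an open subset of $M$, and therefore on its open image in $\Sigma$. This contradicts \eqref{curvatures} and Lemma \ref{metric}.
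\end{proof}

\section{Failure of the Converse}\label{SEC:main}

We first list the fields of the singlet ansatz on $M$. The invariant forms of degree at most three are spanned by $1$, $\eta$, $\omega_j$, $\eta\wedge\omega_j$, $\mathrm{Re}\,\Omega$ and $\mathrm{Im}\,\Omega$, where $\omega_j=\frac i2\vt^j\wedge\bar\vt^j$ and $\Omega=\vt^0\wedge\vt^1\wedge\vt^2$. The bosonic ansatz is thus
\begin{align*}
\hat g&=g_4+\sum_{j=0}^2e^{2u_j}|\vt^j|^2+e^{2u_3}(\eta+A)^2,\\
C&=C_3+C_2\wedge(\eta+A)+\sum_{j=0}^2\big(A_j+b_j(\eta+A)\big)\wedge\omega_j+\mathrm{Re}(\zeta\Omega),
\end{align*}
where all coefficients are fields on $U$. Besides the metric and the non-propagating form $C_3$, there are four vectors, nine real scalars and a $2$-form dual to a tenth scalar. Since $\dim S^K=2$ and $\dim(V\otimes S)^K=8$, there are two gravitini and eight Majorana spinors. This is the content of $\mathcal N=2$ supergravity with three vector multiplets and one hypermultiplet, familiar from the reductions on coset spaces in \cite{CKV}.

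\begin{theorem}\label{main}
Eleven-dimensional supergravity has a consistent truncation on the closed seven-manifold $M$ with the following properties:
\begin{enumerate}[(i)]
\item it includes the fermions and has local $\mathcal N=2$ supersymmetry in four dimensions;
\item its field equations and supersymmetry transformations are those of the conventional singlet truncation on the locally homogeneous manifold $M_0$;
\item it is not induced by any generalised $G_S$-structure with constant singlet intrinsic torsion, either on $M$ or on a non-empty open subset of $M$.
\end{enumerate}
In particular, it is neither one of the truncations of Theorem \ref{thCJPW} nor a subsector of one of them.
\end{theorem}
\begin{proof}
By Proposition \ref{admissible} and Theorem \ref{criterion}, the singlet ansatz on $M$ is consistent and has eight supercharges, which gives (i). Statement (ii) follows from Theorem \ref{criterion} and Remark \ref{model}. Suppose that the truncation is induced by a structure as in (iii). Then $\G_{g_u}$ is a constant singlet for every $u\in\R^4$. Constant singlets form a finite-dimensional vector space, so the derivative $\dot\G$ is one as well. This contradicts Proposition \ref{obstruction}.
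\end{proof}

\begin{remark}
Equations \eqref{structure} and \eqref{deta} give
$$d\eta=-\omega_0,\qquad d\omega_j=0,\qquad d\Omega=i\eta\wedge\Omega.$$
These relations do not contain $\kappa$. Thus the failure of the singlet condition cannot be detected from the exterior derivatives of the invariant forms.
\end{remark}

\begin{remark}
If compactness is not required, the same argument gives a counterexample with sixteen supercharges. Keep only the column $(p_1,q_1)\in\R^2$, with no lattice, and replace $f^*\omega_{\mathbb H}$ by $\frac12f^*\omega_{\mathbb H}$ in \eqref{twisted}. Take $K=\{\nu_0+\nu_1=0\}\subset SU(2)$ and $\eta=\alpha_0+\alpha_1$, and multiply $Q/K$ by a flat two-torus, whose tangent bundle plays the role of $H_2$. Equation \eqref{deta} is unchanged and $\dim S^K=4$. The visible weights of $K=U(1)$ have absolute value at most $2$, whereas $t_1$ has weights $\pm3$. Hence Theorem \ref{criterion} applies, and Section \ref{SEC:torsion} holds verbatim.
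\end{remark}

\begin{remark}
Theorem \ref{main} concerns the truncation, that is, the uplift to eleven dimensions. By (ii), the same four-dimensional theory has another uplift with singlet torsion, so the lists of field contents in \cite{JMPW,JPP} are not contradicted. What fails is the principle that these structures account for all truncations. We make no claim about maximally supersymmetric truncations, or about those containing a supersymmetric anti-de Sitter vacuum.
\end{remark}

\section{Example: Cosmological Solutions}\label{SEC:example}

Proposition \ref{obstruction} involves only one generalised metric and one tangent vector to the scalar manifold. We show that these data are realised by solutions. Set $C=0$ and $\psi=0$, and consider the metrics
\begin{equation}\label{cosmo}
\hat g=-ds^2+e^{2b(s)}\left(dx_1^2+dx_2^2+dx_3^2\right)+g_{u(s)}.
\end{equation}
The field equations reduce to $\Ric(\hat g)=0$, and by Theorem \ref{criterion} they may be computed on $M_0$. There $g_u$ is the product of a flat torus and a circle bundle, whose base has curvature $-e^{-2u_0}$. Its Ricci eigenvalues on $H_0,\dots,H_3$ are
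$$r_0=-e^{-2u_0}-\tfrac12e^{2u_3-4u_0},\qquad r_1=r_2=0,\qquad r_3=\tfrac12e^{2u_3-4u_0}.$$
The same values can be checked directly on $M$. By \eqref{structure}, the metric $\sum_je^{2u_j}|\vt^j|^2$ on $X$ is K\"ahler, with Ricci form $d\eta=-\omega_0$. Thus the variation of the fibres is compensated by the curvature of $h$ through \eqref{twisted}.

Put
$$P=2(\dot u_0+\dot u_1+\dot u_2)+\dot u_3,\qquad \|\dot u\|^2=2(\dot u_0^2+\dot u_1^2+\dot u_2^2)+\dot u_3^2,$$
and let $R=2r_0+r_3<0$ be the scalar curvature of $g_u$. The Einstein equations are
\begin{gather}
\ddot b+(3\dot b+P)\dot b=0,\qquad\ddot u_j+(3\dot b+P)\dot u_j+r_j=0,\label{evolution}\\
(3\dot b+P)^2-3\dot b^2-\|\dot u\|^2+R=0.\label{constraint}
\end{gather}
Along \eqref{evolution}, the derivative of the left hand side of \eqref{constraint} is $-2(3\dot b+P)$ times itself, so the constraint is preserved. As an equation for $\dot b$, it is quadratic with discriminant $12P^2+24\|\dot u\|^2-24R>0$. Hence every pair $(u,\dot u)$ is the initial datum of a Ricci-flat metric \eqref{cosmo}, defined for $s$ near $0$.

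Choose $\dot u$ with rationally independent entries. In a truncation of Theorem \ref{thCJPW}, the generalised metric and its gauge covariant derivative along $U$ are constant singlets at each $x$ \cite[Section 2.2.2]{CJPW}. Both objects transform covariantly under generalised diffeomorphisms of $M$ that depend on $x$. The gauge fields of \eqref{cosmo} vanish, so at $s=0$ the generalised metric and its covariant time derivative span the same plane as $\G$ and $\dot\G$. By Proposition \ref{obstruction}, no such gauge transformation brings this solution into a truncation of Theorem \ref{thCJPW} on $M$.

\end{document}
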